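\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\BH}{\textbf{BH}}
\newcommand{\NS}{\textbf{NS}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}\,}

\begin{document}

\title{A Smarr formula for light surfaces\\ and the confinement of horizon frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the light surfaces of stationary, axisymmetric, circular spacetimes containing matter and any number of black holes, and derive a Smarr formula on them. Under the null energy condition and for non-negative meridional pressure, it implies that a shell of stationary observers with angular velocity $\omega$ obeys $2\omega J\leq M-\sum_iT_iS_i$, where $M$ and $J$ are the enclosed Komar mass and angular momentum. Both coefficients are optimal. We apply the formula to horizon replicas and to naked singularities. In particular, the confinement of the inner horizon frequency, known for the Kerr geometry, is proved for every rotating black hole distorted by external matter.
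\end{abstract}

\section{Introduction}

A Kerr black hole (\BH) cannot spin arbitrarily fast. For $|J|>M^2$ the Killing horizons disappear and the solution describes a naked singularity (\NS). Below this limit, the energy that can be extracted from the ergoregion is controlled by the horizon frequency and by the area theorem \cite{Penrose,Hawking}. The horizons are generated by Killing vectors of the form $\La=\partial_t+\omega\partial_\phi$, and the same vectors define the stationary observers.

In this work, we focus on the light surfaces, on which $\La$ becomes null. Pugliese and Quevedo have built a framework on these surfaces, in which geometries sharing a light-like frequency $\omega$ are collected into metric bundles \cite{PQ19,PQ21a,PQ21b,PQ24}. In \cite{PQ24} the framework leads to three conclusions for the Kerr family.
\begin{enumerate}
\item The inner horizon frequency is \emph{confined}: outside the \BH, no light-like circular orbit on the equatorial plane has this frequency. Such orbits, called \emph{replicas}, do exist near the poles.
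\item The variables of \BH{} thermodynamics can be expressed through the light surfaces.
\item The light surfaces of \NS s differ from those of \BH s, forming connected throats and, close to extremality, bottlenecks.
\end{enumerate}
These results, like their extensions to other exact solutions \cite{PQ22} and to shadows \cite{PQshadow}, use the closed form of the metric. They do not apply to a \BH{} deformed by a disk or by a companion.

We obtain the first two conclusions, in quantitative form, from the field equations alone, together with a general criterion related to the third. The main result is a Smarr formula on light surfaces (Theorem~\ref{thm:smarr}). Under the energy condition (\ref{eq:E}) it gives
\begin{equation}\label{eq:intro1}
M-2\omega J\ \geq\ \sum_iT_iS_i
\end{equation}
on every closed surface on which $\La$ is timelike (Theorem~\ref{thm:free}). Here $M$ and $J$ are the Komar integrals on the surface, and $T_i$ and $S_i$ are the temperatures and entropies of the enclosed horizons. Rigid rotation is therefore limited by the free energy. Every Kerr \NS{} violates $M\geq2\omega J$ on some surface, and no Kerr \BH{} does.

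For a distorted \BH{} with $J>0$, all frequencies above
\begin{equation}\label{eq:intro2}
\omega_*=\Omega_H+\frac{TS}{2J}=\frac{3\Omega_H+\Omega_C}{4}
\end{equation}
are confined (Theorem~\ref{thm:conf} and Corollary~\ref{cor:inner}), where $\Omega_H$ and $\Omega_C$ are the frequencies of the event and inner horizons. The confined band thus begins one quarter of the way from $\Omega_H$ to $\Omega_C$.

The closest earlier results are the mass formulas for \BH s with matter \cite{Smarr,BCH,Bardeen,Carter} and for rigidly rotating bodies \cite{BW}. They give a sign to $M-2\omega J$ when $\La$ is timelike on the matter and generates every horizon. Otherwise the individual terms can be negative, and \BH s of negative Komar mass were found numerically by Ansorg and Petroff \cite{AP}. The new step here is to control the regions where $\La$ is spacelike.\footnote{The special form taken by the vacuum equations on an ergosurface was studied in \cite{CGMS}. For the light surfaces of the Kerr horizon generator, see \cite{ABR}.} The existence of light rings around general \BH s was proved in \cite{CH,GG}, without an estimate of their frequency. An upper bound on orbital frequencies in terms of the mass alone was conjectured in \cite{Hod}, but it does not follow from the usual energy conditions \cite{PL}. For the inner horizon we rely on a theorem of Ansorg and Hennig \cite{AH}.

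\medskip

The work is organized as follows. In Sec.~\ref{sec:metric}, we introduce the metric and the Komar integrals. Light surfaces are described in Sec.~\ref{sec:LS}. In Sec.~\ref{sec:thermo}, we prove the Smarr formula and the bound (\ref{eq:intro1}). Sec.~\ref{sec:replicas} treats confinement, the inner horizon and naked singularities, and ends with limiting cases which test the constants and the hypotheses. Final remarks follow in Sec.~\ref{sec:final}.

\section{The stationary axisymmetric metric}\label{sec:metric}

We consider circular spacetimes, that is, stationary and axisymmetric spacetimes invariant under $(t,\phi)\to(-t,-\phi)$.\footnote{This is the standard setting for vacuum fields and for sources without meridional currents \cite{Carter}. We use units with $G=c=\hbar=k_B=1$.} The line element is
\begin{equation}\label{eq:metric}
ds^2=-\alpha^2dt^2+R^2(d\phi-\varpi\,dt)^2+h,\qquad \rho\equiv\alpha R,
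\end{equation}
where $\phi$ has period $2\pi$ and $h$ is a Riemannian metric on the two-dimensional space of Killing orbits. The functions $\alpha$, $R$ and $\varpi$ are defined on this space. The symbols $\nabla$ and $\mathrm{div}$, the length element $dl$ and the area element $d\mu$ refer to $h$. A curve in the orbit space represents a surface of revolution with area element $dA=2\pi R\,dl$, and the volume element is $dV=2\pi R\,d\mu$. We use the frame
\[
e_0=\frac{\partial_t+\varpi\partial_\phi}{\alpha},\qquad e_1=\frac{\partial_\phi}{R},\qquad k_\pm=e_0\pm e_1 .
\]

\medskip\noindent\textbf{Regular regions}

A \emph{regular region} is a compact connected surface with corners $\Oa$ in the orbit space, on which $h,\alpha,R,\varpi$ are smooth up to the boundary. Its boundary consists of the following parts.
\begin{itemize}
\item The \emph{axis}, where $R=0$ and $\nabla R\neq0$. Conical defects are allowed.
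\item Finitely many \emph{horizons} $H_i$, where $\alpha=0$ and $|\nabla\alpha|=\kappa_i>0$ is constant. Near $H_i$ we have $\varpi=\Omega_i+\alpha^2f$, with $\Omega_i$ constant and $f$ smooth. Each $H_i$ is a closed curve (a toroidal horizon) or an arc joining two points of the axis, its \emph{poles} (a spherical horizon).
\item A non-empty \emph{shell} $\Ba$, disjoint from the horizons, made of closed curves or of arcs ending on the axis.
\end{itemize}
We require $\alpha>0$ off the horizons and $R>0$ off the axis. The axis and the horizons may be absent. These are the usual conditions at non-degenerate Killing horizons \cite{Bardeen,Carter}, written in a coordinate such as the proper distance from the horizon. Nothing is assumed outside $\Ba$. We write $A_i$ for the area of $H_i$, $T_i=\kappa_i/2\pi$ and $S_i=A_i/4$.

\medskip\noindent\textbf{Komar integrals}

The Komar mass and angular momentum \cite{Komar} on a curve $C$ with unit normal $n$ are
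\begin{equation}\label{eq:komar}
M_C=\frac12\int_C\Big(R\,\partial_n\alpha-\frac{R^3\varpi}{2\alpha}\,\partial_n\varpi\Big)dl,\qquad
J_C=-\frac18\int_C\frac{R^3}{\alpha}\,\partial_n\varpi\,dl .
\end{equation}
The normal points out of $\Oa$ on $\Ba$, and into $\Oa$ on the horizons. For a constant $\omega$, we introduce the current
\begin{equation}\label{eq:K}
K=R\nabla\alpha+\frac{R^3}{2\alpha}(\omega-\varpi)\nabla\varpi,\qquad
\int_CK\cdot n\,dl=2(M_C-2\omega J_C).
\end{equation}
Since $\nabla\varpi/\alpha$ is smooth at the horizons, $K$ is smooth on $\Oa$. It vanishes on the axis. On a horizon, Eq.~(\ref{eq:komar}) gives the usual Smarr relation
\begin{equation}\label{eq:smarrH}
M_i=2T_iS_i+2\Omega_iJ_i .
\end{equation}

\medskip\noindent\textbf{Field equations}

Let $G$ and $\mathsf R$ be the $2\times2$ matrices of the metric and of the Ricci tensor in the basis $(\partial_t,\partial_\phi)$. The standard reduction of the Ricci tensor reads $\dv(\rho\,G^{-1}\nabla G)=-2\rho\,G^{-1}\mathsf R$. For the metric (\ref{eq:metric}),
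\[
\rho(G^{-1}\nabla G)^t{}_t=2R\nabla\alpha-\frac{R^3\varpi}{\alpha}\nabla\varpi,\qquad
\rho(G^{-1}\nabla G)^t{}_\phi=\frac{R^3}{\alpha}\nabla\varpi,\qquad
\rho\,\mathrm{tr}(G^{-1}\nabla G)=2\nabla\rho .
\]
The vector dual to $dt$ is $-e_0/\alpha$. Applying the $t$ row to $\La=\partial_t+\omega\partial_\phi$, and then taking the trace, we find
\begin{equation}\label{eq:field}
\dv K=R\,\Ric(e_0,\La),\qquad \dv\nabla\rho=\rho\,\Ric(k_+,k_-)=8\pi\rho\,(p_1+p_2).
\end{equation}
Here $p_1+p_2$ is the trace of the stress tensor over the meridional plane. A cosmological constant $\Lambda$ is counted as part of the matter. The energy condition we shall use is
\begin{equation}\label{eq:E}
\Ric(k_+,k_+)\geq0,\qquad \Ric(k_-,k_-)\geq0,\qquad p_1+p_2\geq0 .
\end{equation}
The first two inequalities are cases of the null energy condition. Condition (\ref{eq:E}) holds for perfect fluids with non-negative density and pressure, for collisionless matter, for Maxwell fields and for $\Lambda\leq0$. It implies $\Ric(X,Y)\geq0$ whenever $X$ and $Y$ are non-negative combinations of $k_\pm$.

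\section{Light surfaces and metric bundles}\label{sec:LS}

In this section, we define the light surfaces of a regular region, describe how they meet the horizons, and evaluate the current $K$ on them.

\subsection{Stationary observers}

The limiting frequencies of the stationary observers are $\omega_\pm=\varpi\pm\alpha/R$. It is convenient to use the functions
\begin{equation}\label{eq:F}
F_\pm\equiv\alpha\mp R(\omega-\varpi)=\pm R(\omega_\pm-\omega),
\end{equation}
which are smooth on all of $\Oa$. We have
\begin{equation}\label{eq:norm}
\La=\tfrac12(F_-k_++F_+k_-),\qquad g(\La,\La)=-F_+F_-,\qquad F_++F_-=2\alpha .
\end{equation}
Stationary observers of frequency $\omega$ exist where both $F_\pm$ are positive. The set where $\La$ is spacelike is the disjoint union of $\{F_+<0\}$ and $\{F_-<0\}$.

The \emph{light surface} $\Gamma_\omega$ is the set where $F_+F_-=0$. In a family of spacetimes, the surfaces $\Gamma_\omega$ with a fixed $\omega$ make up the metric bundle of \cite{PQ24}. Our statements concern one spacetime at a time, so they apply to any family.

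At a critical point of $\omega_\pm$, the vector $\La$ with $\omega=\omega_\pm$ is null and its norm is stationary. Its orbit is then a null geodesic, called a \emph{light ring} \cite{CBH}. We say that $\omega$ is \emph{regular} if it differs from all the $\Omega_i$ and is a regular value of $\omega_+$ and $\omega_-$ in the interior of $\Oa$. By Sard's theorem, the regular frequencies are dense.

\subsection{Light surfaces and Killing horizons}

\begin{lemma}\label{lem:structure}
Let $\omega$ be regular. Each horizon, with its poles removed, lies in one connected component of $\{g(\La,\La)>0\}$. Let $W$ be a component whose closure does not meet $\Ba$, and let $F$ be the one of $F_\pm$ that is negative on $W$. Then $W$ is bounded by the horizons it contains and by a non-empty compact smooth curve $\Gamma$, on which $F=0$ and $\nabla F\neq0$. The curve $\Gamma$ meets the boundary of $\Oa$ only at the poles of these horizons, and does so transversally.
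\end{lemma}

\begin{proof}
On the axis away from the poles, $F_\pm=\alpha>0$. On $H_i$ away from the poles, $F_\pm=\mp R(\omega-\Omega_i)$, so one function is negative and the other is positive. This proves the first statement, and shows that the light surface contains none of these points.

Near a pole, $(\alpha,R)$ are coordinates on a quadrant, and at the pole
\begin{equation}\label{eq:pole}
dF_\pm=d\alpha\mp(\omega-\Omega_i)\,dR .
\end{equation}
Hence one of the two functions is positive in a punctured neighborhood. The other vanishes on a single smooth arc, transversal to both sides, and is negative exactly in the sector between this arc and the horizon.

At an interior zero, $\nabla F_\pm=\pm R\nabla\omega_\pm\neq0$ because $\omega$ is regular. The frontier $\Gamma$ of $W$ in $\Oa$ is therefore a compact smooth curve with the stated properties. It is non-empty because $\Oa$ is connected and $W\neq\Oa$.
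\end{proof}

We call such a curve $\Gamma$ a \emph{closed light surface}. Its outward normal is $n=\nabla F/|\nabla F|$. We define its \emph{surface gravity} as the positive function
\begin{equation}\label{eq:kappa}
\kappa_\omega\equiv|\nabla F|=\frac{|\nabla g(\La,\La)|}{2\alpha}.
\end{equation}

\medskip\noindent\textbf{The angle at the poles}

At a pole without conical defect, $\nabla R$ is a unit vector orthogonal to $\nabla\alpha$. By Eq.~(\ref{eq:pole}), a light surface of any frequency $\omega\neq\Omega_i$ issues from the pole, and it makes with the horizon an angle $\psi$ given by
\begin{equation}\label{eq:angle}
\tan\psi=\frac{|\omega-\Omega_i|}{\kappa_i}.
\end{equation}
For the Kerr ergosurface ($\omega=0$), this gives $\cos\psi=\sqrt{1-a^2/M^2}$, in agreement with the conical deficit found in \cite{PNL,JS}.

\subsection{The Komar current on a light surface}

The results below rest on the following identity.

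\begin{lemma}\label{lem:key}
On a closed light surface, $2K\cdot n=\partial_n\rho+R\kappa_\omega$.
\end{lemma}

\begin{proof}
From Eq.~(\ref{eq:F}),
\[
\nabla\rho+R\nabla F_\pm=2R\nabla\alpha+F_\pm\nabla R\pm R^2\nabla\varpi .
\]
Substituting $R(\omega-\varpi)=\pm(\alpha-F_\pm)$ in Eq.~(\ref{eq:K}), we also have
\[
2K=2R\nabla\alpha\pm\Big(1-\frac{F_\pm}{\alpha}\Big)R^2\nabla\varpi .
\]
Therefore, everywhere in $\Oa$,
\[
2K=\nabla\rho+R\nabla F_\pm-F_\pm\Big(\nabla R\pm\frac{R^2}{\alpha}\nabla\varpi\Big).
\]
The last term vanishes on $\Gamma$, where $\partial_nF=\kappa_\omega$.
\end{proof}

The Komar flux thus splits into a positive term and the flux of $\nabla\rho$. By Eq.~(\ref{eq:field}), the source of the latter is the meridional pressure alone. The energy and the angular momentum of the matter, whose combination has no definite sign where $\La$ is spacelike, do not appear in it.

\section{Black hole thermodynamics}\label{sec:thermo}

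We first derive the Smarr formula and then the bound on rigid rotation. We close the section by recovering the thermodynamic variables of a distorted \BH{} from its light surfaces.

\subsection{The Smarr formula on a light surface}

\begin{theorem}\label{thm:smarr}
Let $\Gamma$ be a closed light surface of frequency $\omega$ in a regular region, bounding the domain $W$ in which $\La$ is spacelike. Then
\begin{equation}\label{eq:smarr}
M_\Gamma-2\omega J_\Gamma=\sum_{H_i\subset\overline W}T_iS_i+\frac1{8\pi}\int_\Gamma\kappa_\omega\,dA+\int_W\alpha\,(p_1+p_2)\,dV .
\end{equation}
\end{theorem}

\begin{proof}
By Eq.~(\ref{eq:K}) and Lemma~\ref{lem:key},
\[
M_\Gamma-2\omega J_\Gamma=\frac14\int_\Gamma\partial_n\rho\,dl+\frac1{8\pi}\int_\Gamma\kappa_\omega\,dA .
\]
By Lemma~\ref{lem:structure}, $W$ has a piecewise smooth boundary which contains no segment of the axis. On $H_i$ we have $\partial_n\rho=\kappa_iR$. The divergence theorem and Eq.~(\ref{eq:field}) then give
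\[
\int_\Gamma\partial_n\rho\,dl=\sum_{H_i\subset\overline W}\frac{\kappa_iA_i}{2\pi}+4\int_W\alpha\,(p_1+p_2)\,dV .
\]
Since $T_iS_i=\kappa_iA_i/8\pi$, the result follows.
\end{proof}

No energy condition has been used. Compared with Eq.~(\ref{eq:smarrH}), each horizon contributes only half of its usual thermal term, and the integral over the light surface takes the place of the other half.

\subsection{Free energy and rigid rotation}

\begin{theorem}\label{thm:free}
Let $\Oa$ be a regular region satisfying (\ref{eq:E}). If $\La=\partial_t+\omega\partial_\phi$ is timelike on the shell $\Ba$, then
\begin{equation}\label{eq:free}
2\omega J_\Ba\ \leq\ M_\Ba-\sum_iT_iS_i ,
\end{equation}
where the sum runs over all the horizons of $\Oa$. The inequality is strict if there is at least one horizon.
\end{theorem}

\begin{proof}
Suppose first that $\omega$ is regular. Since $\La$ is timelike on $\Ba$, Lemma~\ref{lem:structure} applies to every component of $\{g(\La,\La)>0\}$. The whole light surface $\Gamma_\omega$ is a compact smooth curve, so there are finitely many components, and together they contain all the horizons.

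The remaining set $\mathcal T=\{g(\La,\La)<0\}$ is bounded by $\Ba$, by $\Gamma_\omega$ and by the axis, where $K=0$. We apply the divergence theorem to $K$ on $\mathcal T$ and add Eq.~(\ref{eq:smarr}) for all the components. This gives
\begin{equation}\label{eq:full}
M_\Ba-2\omega J_\Ba-\sum_iT_iS_i=\frac1{8\pi}\int_{\Gamma_\omega}\kappa_\omega\,dA+\int_{\Oa\setminus\mathcal T}\alpha\,(p_1+p_2)\,dV+\frac1{4\pi}\int_{\mathcal T}\Ric(e_0,\La)\,dV .
\end{equation}
On $\mathcal T$, both $e_0$ and $\La$ are positive combinations of $k_\pm$, by Eq.~(\ref{eq:norm}). All three integrals are therefore non-negative. The first is positive if a horizon is present, because $\Gamma_\omega$ is then non-empty.

In general, the frequencies for which $\La$ is timelike on $\Ba$ form an open interval. Any $\omega$ in this interval lies between two regular frequencies of the interval. The left-hand side of Eq.~(\ref{eq:full}) is affine in $\omega$, so the inequality and its strict form extend to $\omega$.
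\end{proof}

The shell need not carry any mass. The matter inside may rotate differentially or in opposite senses, the horizons may have different frequencies, and some of them may have negative Komar mass. Without horizons the theorem gives $M_\Ba\geq2\omega J_\Ba$, also in the presence of ergoregions.

\subsection{Thermodynamic variables from light surfaces}

By a \emph{vacuum region} we mean a regular region with a single horizon $H$ in which $\Ric=\Lambda g$, with $\Lambda$ of any sign. Arbitrary matter or other \BH s may lie outside it. We write $\kappa,A,T,S,\Omega_H,M_H,J$ for the quantities of $H$. For $\omega\neq\Omega_H$, let $W_\omega$ be the component of $\{g(\La,\La)>0\}$ that contains $H$ minus its poles.

\begin{theorem}\label{thm:vac}
If $W_\omega$ is bounded by a closed light surface $\Gamma$ in a vacuum region, then
\begin{equation}\label{eq:vac}
\mathcal G(\omega)\equiv\int_\Gamma\kappa_\omega\,dA=\kappa A-16\pi J(\omega-\Omega_H).
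\end{equation}
In particular, $16\pi J(\omega-\Omega_H)<\kappa A$.
\end{theorem}

\begin{proof}
We have $g(e_0,\La)=-\alpha$ and $g(k_+,k_-)=-2$. Hence Eq.~(\ref{eq:field}) gives $\dv(2K-\nabla\rho)=0$. By Lemma~\ref{lem:key}, the flux of $2K-\nabla\rho$ through $\Gamma$ is $\mathcal G(\omega)/2\pi$. By Eqs.~(\ref{eq:K}) and (\ref{eq:smarrH}), its flux through $H$ is
\[
4(M_H-2\omega J)-\frac{\kappa A}{2\pi}=\frac{\kappa A}{2\pi}-8J(\omega-\Omega_H).
\]
The two fluxes are equal, and $\mathcal G(\omega)>0$.
\end{proof}

For a spherical horizon without conical defect, two closed light surfaces determine the thermodynamic state. Let their frequencies be $\Omega_H<\omega_1<\omega_2$ and their polar angles $\psi_1,\psi_2$. Equations (\ref{eq:angle}) and (\ref{eq:vac}) give
\begin{align*}
\kappa&=\frac{\omega_2-\omega_1}{\tan\psi_2-\tan\psi_1}, &\Omega_H&=\omega_1-\kappa\tan\psi_1,\\
J&=\frac{\mathcal G(\omega_1)-\mathcal G(\omega_2)}{16\pi(\omega_2-\omega_1)}, & A&=\frac{\mathcal G(\omega_1)}{\kappa}+16\pi J\tan\psi_1 .
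\end{align*}
The mass $M_H$ follows from Eq.~(\ref{eq:smarrH}). These relations do not depend on the environment of the \BH. They extend to distorted \BH s the description of the Kerr variables by light surfaces given in \cite{PQ24}.

\section{Horizon replicas and confinement}\label{sec:replicas}

We now turn to the frequencies that can be reached around a horizon. Reversing $\phi$ if necessary, we assume $J>0$ and define
\begin{equation}\label{eq:star}
\omega_*\equiv\Omega_H+\frac{\kappa A}{16\pi J}=\frac{M_H-TS}{2J}.
\end{equation}
For $\omega>\Omega_H$, the set $W_\omega$ is a component of $\{F_+<0\}$, and it grows with $\omega$.

\subsection{Confined frequencies and light rings}

\begin{theorem}\label{thm:conf}
Consider a vacuum region with $J>0$.
\begin{enumerate}
\item[(a)] For every $\omega>\omega_*$, there is a curve from $H$ to $\Ba$ along which $\omega_+<\omega$. On this curve there is no stationary observer and no light-like circular orbit of frequency $\omega$. Consequently, $\min\omega_+\leq\omega_*$ on every surface that separates $H$ from $\Ba$.
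\item[(b)] Let $\omega_c$ be the supremum of the frequencies $\omega>\Omega_H$ for which $\overline{W_\omega}$ does not meet $\Ba$. Then $\Omega_H<\omega_c\leq\omega_*$. Either $\overline{W_{\omega_c}}$ meets $\Ba$, or it contains a light ring of frequency $\omega_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose a regular $\omega'\in\,]\omega_*,\omega[$. By Lemma~\ref{lem:structure} and Theorem~\ref{thm:vac}, $\overline{W_{\omega'}}$ meets $\Ba$ at some point $q$. This point is not on the axis, since there $F_+=\alpha>0$. Thus $\omega_+(q)\leq\omega'<\omega$. Since $q$ also lies in $\overline{W_\omega}$, it belongs to $W_\omega$. The set $W_\omega$ is open and connected in $\Oa$, so it contains a curve from $H$ to $q$. Every separating surface meets this curve, and the last claim follows by letting $\omega\to\omega_*$.

(b) Part (a) gives $\omega_c\leq\omega_*$. For $\omega=\Omega_H$, we have $F_+=\alpha(1+\alpha Rf)$ near $H$. This is positive on the outer edge of a thin collar of $H$, and it remains positive there for slightly larger $\omega$. Hence $\omega_c>\Omega_H$.

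Suppose that neither alternative holds, and set $\omega=\omega_c$. Then $\nabla F_+\neq0$ on the frontier of $W_{\omega_c}$, so the local description in the proof of Lemma~\ref{lem:structure} applies. Near each of its points, the compact set $\overline{W_{\omega_c}}$ therefore coincides with $\{F_+\leq0\}$. It has a neighborhood $U$ in $\Oa$, with $\overline U$ disjoint from $\Ba$, on whose frontier $F_+>0$. This inequality persists for slightly larger $\omega$, and then $W_\omega\subset U$. This contradicts the definition of $\omega_c$.
\end{proof}

We say that the frequencies in part (a) are \emph{confined}. The threshold $\omega_*$ depends only on the horizon, however large the vacuum region is. Part (b) bounds by $\Omega_H+TS/2J$ the frequency of the co-rotating light ring at which the closed light surfaces open up.

The theorem also bears on negative Komar masses. If $M_H<TS$, then $J\neq0$ by Eq.~(\ref{eq:smarrH}), and $\omega_*<0$ once $\phi$ is oriented so that $J>0$. Taking $\omega=0$ in part (a), the ergoregion must extend from the horizon to the edge of every vacuum region around it. This agrees with the numerical sequences of \cite{AP}, in which the mass becomes negative only after the ergoregions of the \BH{} and of the surrounding ring have merged.

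\subsection{Replicas of the inner horizon}

Let $\Lambda=0$, and consider a spherical horizon with $J\neq0$ and a regular analytic vacuum neighborhood. Ansorg and Hennig proved that the solution extends regularly through the interior, up to and including an inner Cauchy horizon \cite[Theorem 4.1]{AH}. In their coordinates, with the radial one denoted by $x$, the metric has the form (\ref{eq:metric}) with
\[
\alpha^2=\frac{4(x^2-r_h^2)}{\hat u},\qquad R^2=\hat u\sin^2\theta,\qquad h=\hat\mu\Big(\frac{dx^2}{x^2-r_h^2}+d\theta^2\Big).
\]
The functions $\hat u>0$, $\hat\mu>0$ and $\varpi$ are regular in $x$ and $\cos\theta$. The event horizon is $x=r_h$ and the inner horizon is $x=-r_h$. On them $\varpi$ takes the constant values $\Omega_H$ and $\Omega_C$, respectively.

\begin{corollary}\label{cor:inner}
For every such \BH{} with $J>0$,
\begin{equation}\label{eq:inner}
\Omega_C-\Omega_H=\frac{\kappa A}{4\pi J},\qquad \omega_*=\frac{3\Omega_H+\Omega_C}{4}<\Omega_C .
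\end{equation}
The inner horizon frequency is therefore confined in every vacuum region around the \BH. It is nevertheless replicated outside the \BH, on light surfaces that issue from the two poles at the angle
\begin{equation}\label{eq:innerangle}
\tan\psi=\frac{A}{4\pi J}.
\end{equation}
\end{corollary}

\begin{proof}
On the spheres of constant $x$, the integrals (\ref{eq:komar}) become
\begin{align*}
J&=-\frac1{16}\int_0^\pi\hat u^2\,\partial_x\varpi\,\sin^3\theta\,d\theta,\\
M&=2x-\frac{x^2-r_h^2}{2}\int_0^\pi\frac{\partial_x\hat u}{\hat u}\sin\theta\,d\theta-\frac18\int_0^\pi\hat u^2\,\varpi\,\partial_x\varpi\,\sin^3\theta\,d\theta .
\end{align*}
The Komar forms are closed in vacuum, so both expressions are independent of $x$, in the interior as well. Evaluating them at $x=\pm r_h$, we obtain
\[
M_H=2r_h+2\Omega_HJ=-2r_h+2\Omega_CJ .
\]
Comparison with Eq.~(\ref{eq:smarrH}) gives $2r_h=\kappa A/4\pi$, and Eq.~(\ref{eq:inner}) follows. Confinement is then Theorem~\ref{thm:conf}(a), and Eq.~(\ref{eq:innerangle}) is Eq.~(\ref{eq:angle}) for $\omega=\Omega_C$.
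\end{proof}

The two polar surfaces of replicas cannot join into a surface enclosing the horizon within a vacuum region. For sub-extremal \BH s we have $A>8\pi J$ \cite{HAC}, so their slope at the poles always exceeds $2$.

\medskip\noindent\textbf{The Kerr geometry}

In Boyer--Lindquist coordinates, set $\sigma=\sin^2\theta$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2+Q^2$, with $a>0$. The Kerr--Newman metric gives
\begin{equation}\label{eq:KN}
\Sigma\,g(\La,\La)=\sigma\big[(r^2+a^2)\omega-a\big]^2-\Delta(1-a\omega\sigma)^2,
\qquad
\omega_+=\frac{a+\sqrt{\Delta/\sigma}}{r^2+a^2+a\sqrt{\Delta\sigma}} .
\end{equation}
On each sphere $r>r_+$, the frequency $\omega_+$ is smallest at the equator. For $Q=0$ and $a<M$, Theorem~\ref{thm:conf}(a) therefore gives $\omega_+\leq\omega_*<\Omega_C$ on the whole exterior equatorial plane. The confinement found in \cite{PQ21a,PQ24} is thus a special case of Corollary~\ref{cor:inner}.

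\subsection{Naked singularities}

Theorem~\ref{thm:free} gives a test that can be made on a single surface. If $\La$ is timelike on a shell and $2\omega J_\Ba>M_\Ba$, then the shell does not bound any regular region obeying (\ref{eq:E}), whatever the number of horizons.

In the Kerr family, this test separates \NS s from \BH s exactly. We set $Q=0$, $M>0$ and $\omega=M/2J=1/2a$ in Eq.~(\ref{eq:KN}), obtaining
\[
4a^2\Sigma\,g(\La,\La)=\sigma(r^2-a^2)^2-a^2(2-\sigma)^2\Delta .
\]

For $a>M$, this is negative on the whole sphere $r=a$. The vector $\La$ remains timelike there for slightly larger $\omega$, and then $2\omega J>M$. This sphere surrounds the radius $r=M$, near which the bottlenecks of \cite{PQ19,PQ24} are located.

For $a\leq M$, the same expression on the equatorial plane equals
\[
r\big[(r-a)^2(r+2a)+2a^2(M-a)\big],
\]
which is positive for $r>r_+$. Thus $\omega_+$ never equals $1/2a$ on this plane. Since $\omega_+\to0$ at infinity, we have $\omega_+<1/2a$ there. Every shell around the horizon crosses the equatorial plane, so it satisfies $2\omega J<M$ whenever $\La$ is timelike on it.

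\subsection{Limiting cases}\label{sec:limits}

\noindent\textbf{The coefficient of $J$}

For $\omega=\Omega_H$ we have $F_\pm=\alpha(1\pm\alpha Rf)$, so $\La$ is timelike on shells close to the horizon. In the Kerr geometry, $2\Omega_HJ/M=a^2/(Mr_+)\to1$ as $a\to M$. Hence the factor $2$ in (\ref{eq:free}) cannot be increased.

\medskip\noindent\textbf{The coefficient of $TS$}

Consider the flat metric
\[
ds^2=-\kappa^2x^2(dt-b\,d\phi)^2+dx^2+R_0^2\,d\phi^2+dz^2,\qquad 0\leq x\leq x_1<\frac{R_0}{\kappa b},
\]
where $\kappa,b,R_0$ are positive constants and $z$ is periodic. This is a vacuum region with a toroidal horizon at $x=0$ and a shell at $x=x_1$. We have
\[
R^2=R_0^2-\kappa^2b^2x^2,\qquad\alpha=\frac{\kappa R_0x}{R},\qquad\varpi=-\frac{b\,\alpha^2}{R_0^2},\qquad\omega_+=\frac{\kappa x}{R_0+\kappa bx}.
\]
Equation (\ref{eq:komar}) gives $J=b\,TS$ and $M=2TS$, while $\Omega_H=0$. Hence $\omega_*=1/2b$. As $x_1\to R_0/\kappa b$, the limiting frequency on the shell tends to $\omega_*$, and $M-2\omega_+J$ tends to $TS$. Therefore, the coefficient of $\sum_iT_iS_i$ in Theorem~\ref{thm:free} and the constant $16\pi$ in Theorem~\ref{thm:conf} are optimal.

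\medskip\noindent\textbf{Charged black holes}

The vacuum hypothesis in Corollary~\ref{cor:inner} cannot be replaced by (\ref{eq:E}). For a non-extreme Kerr--Newman \BH, $\Omega_C=a/(r_-^2+a^2)$. By Eq.~(\ref{eq:KN}), the corresponding vector $\La$ is timelike at a point with $r>r_+$ exactly when
\[
a\sin\theta\,(r+r_-)\sqrt{\frac{r-r_-}{r-r_+}}<r_-^2+a^2\cos^2\theta .
\]
At fixed $r$, this condition is most restrictive at the equator. A shell rotating at the inner horizon frequency therefore exists if and only if
\[
a\,\min_{r>r_+}\,(r+r_-)\sqrt{\frac{r-r_-}{r-r_+}}<r_-^2 .
\]
For fixed $0<|Q|<M$, this holds for all sufficiently small $a$, since $r_-$ has a positive limit as $a\to0$. An electric charge can thus remove the confinement. Theorem~\ref{thm:free} remains valid, with the Maxwell field included in the Komar integrals.

\section{Final remarks}\label{sec:final}

On a closed light surface, the Komar charge of $\La$ is the sum of a thermal term, a positive surface term and a pressure term. This formula bounds rigid rotation by the free energy and determines the thermodynamic variables of a distorted \BH. It also shows that the confinement of the inner horizon frequency and its polar replicas are consequences of the vacuum equations, and do not depend on the special form of the Kerr metric.

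We have assumed circularity, non-degenerate horizons and a smooth metric inside the shell. Theorems~\ref{thm:vac} and \ref{thm:conf} place no restriction on the matter outside the vacuum region. The constants are optimal in the class considered, but the example that saturates the coefficient of $TS$ has a toroidal horizon. We have not determined whether this coefficient can be improved for spherical horizons. For the exact Kerr metric, the explicit frequency of the co-rotating light ring gives a lower threshold than $\omega_*$. The extension to degenerate horizons and to spacetimes with meridional currents remains open.

\end{document}
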